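\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\h}{\mathfrak h}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Voronoi cells and the weight filtration\\[2pt] of Zhu's algebra $A(V_L)$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

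\begin{abstract}
Zhu's algebra of the vertex operator algebra of a positive-definite even lattice $L$, and its twisted analogues for inner automorphisms, are presented by generators and relations. We study when the leading terms of the relations present the associated graded algebra, that is, when Zhu's algebra is a flat deformation of the $C_2$-algebra. In the untwisted case this is proved for every $L$ of rank at most five, and five is best possible. It holds for all inner twists if and only if the Voronoi cell of $L$ is a zonotope.
\end{abstract}

\section{Introduction}

Zhu [Z] attached two algebras to a vertex operator algebra $V$. The associative algebra $A(V)$ governs the irreducible $V$-modules and is filtered by conformal weight. The commutative algebra $R(V)=V/C_2(V)$ is graded and maps onto $\gr A(V)$. The two are related much as an enveloping algebra is related to a symmetric algebra, except that the Poincar\'e--Birkhoff--Witt theorem may fail. Our purpose is to find out when it holds for the vertex operator algebra $V_L$ of a positive-definite even lattice $L$.

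In [DLM1], Dong, Li and Mason described $A(V_L)$ by generators and relations; in rank one they obtained a quotient of one of Smith's algebras. Their theorem does not determine $\gr A(V_L)$. Gaberdiel and Gannon [GG] described $R(V_L)$ by powers of linear forms, and called $L$ \emph{anomalous} if $\dim R(V_L)>\dim A(V_L)$. They found that lattices of rank one, irreducible root lattices other than $E_8$, and orthogonal sums of these are not anomalous. They also found that unimodular lattices and many others of small determinant are anomalous. More recently, Song and Zeng [SZ] proved that $R(V)\cong\gr A(V)$ whenever $V$ is classically free.

Let $x\in\Q\otimes L$ and $g=e^{2\pi i x(0)}$. These are the inner automorphisms considered here. Let $A_g(V_L)$ be the twisted Zhu algebra of [DLM2], and let $R_g(V_L)$ be the quotient of $R(V_L)$ by the ideal generated by all $ga-a$. We define algebras $\bar A^t_x(L)$ by explicit relations depending on a parameter $t$. The relations at $t=0$ are the leading terms of those at $t=1$, and $\bar A^1_0(L)$ is the algebra of [DLM1]. We prove the following.

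\begin{enumerate}
\item[(1)] For all $L$ and $x$, $A_g(V_L)\cong\bar A^1_x(L)$ and $R_g(V_L)\cong\bar A^0_x(L)$.
\item[(2)] If $L$ has rank at most $5$, then $\gr A(V_L)\cong\bar A^0_0(L)\cong R(V_L)$. In every rank at least $6$ this fails for infinitely many $L$.
\item[(3)] In any rank, $\gr A_g(V_L)\cong\bar A^0_x(L)$ for all $x$ if and only if the Voronoi cell of $L$ is a zonotope. The Hilbert series is then given by an explicit matroid formula.
\end{enumerate}

The lattices in (3) include all even lattices of cuts or flows of graphs. We do not classify the anomalous lattices of rank at least $6$, and we do not treat outer automorphisms.

Twisted $V_L$-modules are classified in [BK], and the case $t=0$, $x=0$ of (1) is essentially in [GG, III.3], so the main results are (2) and (3). For zonotopes, the power ideals that occur are those of zonotopal algebra [DM], [PSS], [AP], [HR]; see also [CP]. We borrow the deletion--contraction method from that theory, and the idea of adding a segment to a Voronoi cell from the theory of parallelotopes [Gr]. Two further arguments are needed. For (2) we extend deletion--contraction to certain steps which change the combinatorial type of the Voronoi cell. For the necessity in (3) we use a Wronskian of theta functions to show that each facet of the cell tiles its hyperplane with multiplicity.

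Section 2 introduces the algebras $\bar A^t_x(L)$ and proves the deletion--contraction principle. Section 3 treats zonotopes, and Section 4 treats lattices of small rank. Vertex operators appear only in Section 5, where (1)--(3) are deduced.

\section{Certain associative algebras attached to a lattice}

Our inductions pass through odd and degenerate lattices. So let $N$ be a free abelian group of rank $d$ with an integer-valued positive semidefinite symmetric bilinear form, and write $q(\al)=\ip\al\al$. Fix a homomorphism $x:N\to\R$. Put $\delta(\al)=1$ if $x(\al)\in\Z$ and $\delta(\al)=0$ otherwise. Let $\h=\C\otimes N$ and let $Q$ be its symmetric algebra. For $\al,\ga\in N$ and $t\in\{0,1\}$ set
\[
w_\ga(\al)=\ip\al{\al-\ga},\qquad
p^t_{\al,\ga}=\prod_{\substack{c\in x(\al)+\Z\\ 0\le c\le w_\ga(\al)}}\Bigl(\al+t\bigl(\tfrac12q(\al)-c\bigr)\Bigr)\in Q .
\]
The product has $\max\{0,w_\ga(\al)+\delta(\al)\}$ factors. Let $I^t_\ga$ be the ideal generated by the $p^t_{\al,\ga}$, $\al\in N$.

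Suppose for a moment that $N=L$ is positive-definite and even. We then identify linear forms with vectors, and write $L^\circ$ for the dual lattice. Let $\varepsilon$ be a normalized $2$-cocycle on $L$ with values $\pm1$ and commutator $(-1)^{\ip\al\be}$. Put $\binom yn_t=y(y-t)\cdots(y-(n-1)t)/n!$ for $n\ge0$, and $\binom yn_t=0$ for $n<0$. Define $\bar A^t_x(L)$ to be the associative algebra generated by the space $\h$ and elements $E_\al$ $(\al\in L)$ with relations
\begin{gather}
E_0=1,\qquad hh'=h'h,\qquad hE_\al-E_\al h=t\ip h\al E_\al,\label{r1}\\
E_\al E_\be=\varepsilon(\al,\be)E_{\al+\be}\binom{\al+tq(\al)/2}{-\ip\al\be}_t\quad\text{if }\delta(\al)=1,\label{r2}\\
E_\ga\,p^t_{\al,\ga}=0.\label{r3}
\end{gather}
Taking $\al=\ga$ in \eqref{r3} gives $E_\ga=0$ when $\delta(\ga)=0$. Hence $\bar A^t_x(L)$ is a quotient space of $\bigoplus_\ga E_\ga\otimes Q/I^t_\ga$; we shall see in Section 5 that they are equal. For $t=1$ and $x=0$, the relations of [DLM1] are \eqref{r1}, \eqref{r2} and the case $\al=\ga$ of \eqref{r3}.

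We return to a general $N$ and compare $Q/I^0_\ga$ with $Q/I^1_\ga$. The words \emph{class} and \emph{congruent}, applied to vectors, refer to $N/2N$. A vector is \emph{short} if it minimizes $q$ on its class. We have $q(\al)-q(\al-2\be)=4\ip\be{\al-\be}$. Thus $q$ is constant modulo $4$ on each class, and $\al$ fails to be short exactly when $\al=\be+\be'$ with $\ip\be{\be'}>0$. Note also that
\begin{equation}\label{w}
w_\ga(\ga-\al)=w_\ga(\al),\qquad w_\ga(\be+\be')=w_\ga(\be)+w_\ga(\be')+2\ip\be{\be'}.
\end{equation}

Let $S_\ga(q)$ be the set of functions $\eta=\frac12q+\la$ on $N$, with $\la$ linear, such that
\[
\eta\ge0,\qquad \eta(\ga)=0,\qquad \eta\equiv x\pmod\Z .
\]
Every function of the form $\frac12q+\la$ satisfies
\begin{equation}\label{eta}
\eta(\be+\be')=\eta(\be)+\eta(\be')+\ip\be{\be'},
\end{equation}
and in particular is additive modulo $\Z$.

For a polynomial function $f\ne0$ on $\h$, let $\deg_\al f$ be the largest $k$ with $\partial_\al^kf\neq0$, and put $\deg_\al0=-\infty$. For $f\ne0$, both $\deg_\al f$ and
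\[
\phi_f(\al)=\deg_\al f+1-\delta(\al)
\]
are nonnegative, even, subadditive functions of $\al$. Let $D_\ga(q)$ be the graded vector space of polynomials $f$ with $\phi_f\le w_\ga$ on $N$.

\begin{lem}\label{basic}
We have $\dim Q/I^1_\ga=|S_\ga(q)|\le\dim D_\ga(q)=\dim Q/I^0_\ga<\infty$. These numbers vanish unless $\ga$ is short, and are unchanged if $\ga$ is replaced by $-\ga$.
\end{lem}

\begin{proof}
The ideal $I^1_\ga$ contains a squarefree polynomial in each member of a basis of $N$, so it is radical of finite codimension. A linear form $\la$ is a zero of it if and only if $\eta=\frac12q+\la$ satisfies $0\le\eta\le w_\ga$ and $\eta\equiv x$. This is equivalent to $\eta\in S_\ga(q)$, because $w_\ga(\ga)=0$ and $\eta(\al)+\eta(\ga-\al)=\eta(\ga)+w_\ga(\al)$.

When $Q$ acts by differentiation, $D_\ga(q)$ is the space killed by $I^0_\ga$, so it is dual to $Q/I^0_\ga$. The inequality holds since $p^0_{\al,\ga}$ is the leading term of $p^1_{\al,\ga}$. If $\ga$ is not short, some $w_\ga(\al)$ is negative and $p^t_{\al,\ga}=1$. Finally $D_{-\ga}(q)=D_\ga(q)$, and $\eta\mapsto\eta(\,\cdot+\ga)$ maps $S_\ga(q)$ bijectively to $S_{-\ga}(q)$.
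\end{proof}

We call $q$ \emph{flat at $x$} if $\dim D_\ga(q)=|S_\ga(q)|$ for all $\ga$.

Let $u:N\to\Z$ be a surjective homomorphism. Put $q'=q-u^2$, and let $\bar q$ be the restriction of $q$ to $\bar N=\ker u$. A prime will mark objects attached to $q'$, so that
\[
w'_\ga(\al)=w_\ga(\al)-u(\al)u(\al-\ga).
\]
Unqualified, ``short'' refers to $q$. We call $u$ \emph{removable} if $q'$ is positive semidefinite and every class contains a $q'$-short vector $\al$ with $|u(\al)|\le2$.

\begin{lem}\label{test}
Let $u$ be removable.

(a) Every class contains a vector which is short for both $q$ and $q'$.

(b) Let $\ga$ be such a vector, with $u(\ga)\in\{0,1\}$. If $\phi_f(\al)\le w'_\ga(\al)$ whenever $\al$ and $\ga-\al$ are both short, then $f\in D_\ga(q')$.
\end{lem}

\begin{proof}
(a) In a given class, let $\al$ be as in the definition and let $\sigma$ be short. If $\al$ is not short, then $q'(\sigma)\le q(\sigma)\le q(\al)-4\le q'(\al)$, so $\sigma$ is $q'$-short.

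(b) Assume $f\ne0$. Taking $\al=\ga$ gives $\phi_f(\ga)=0$, so $\phi_f(\ga-\al)=\phi_f(\al)$ for all $\al$. For rational $0<s<1$ put $q^s=sq+(1-s)q'$, and let $w^s_\ga$ be the corresponding function. By (a), the $q^s$-short vectors are those short for both $q$ and $q'$. So $w^s_\ga$ takes a discrete set of nonnegative values. Also $w^s_\ga\ge w'_\ga$.

We prove $\phi_f(\al)\le w^s_\ga(\al)$ by induction on $w^s_\ga(\al)$. It holds by hypothesis if $\al$ and $\ga-\al$ are $q^s$-short. Otherwise one of them equals $\be+\be'$ with $w^s_\ga(\be)+w^s_\ga(\be')<w^s_\ga(\al)$, by \eqref{w}, and subadditivity applies. Now let $s\to0$.
\end{proof}

Let $\Gamma$ be the set of short vectors $v$ with $u(v)\ge2$. We say that $v\in\Gamma$ has \emph{type $D$} if $N$ can be identified with the group $\{y\in\Z^d:\sum y_i\text{ even}\}$ in such a way that
\[
u(y)=y_1,\qquad v=2e_1,\qquad q(2e_1)=q(2e_2)=\cdots=q(2e_d).
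\]

\begin{prop}\label{dc}
Let $u$ be removable, and suppose that $q'$ is flat at $x$ and $\bar q$ is flat at $x|_{\bar N}$.

(a) If $\Gamma$ is empty, then $q$ is flat at $x$. Moreover, for short $\ga$, we have $D_\ga(q)=D_\ga(q')$ if $u(\ga)=\pm1$, while if $u(\ga)=0$ there is an exact sequence
\[
0\to D_\ga(q')\xrightarrow{\ u\ }D_\ga(q)\to D_\ga(\bar q)\to0 .
\]

(b) Suppose that $x=0$, $q$ is definite, $2\le d\le5$, and all elements of $\Gamma$ have type $D$. Then $\dim D_\ga(q)=|S_\ga(q)|$ for every $\ga$ which is not a difference of two distinct elements of $\Gamma$.
\end{prop}

\begin{proof}
We treat both parts together; in (a), all statements about elements of $\Gamma$ are vacuous. By Lemma \ref{basic} we must show $\dim D_\ga(q)\le|S_\ga(q)|$ for short $\ga$. When discussing $v\in\Gamma$ we use the coordinates above. For $2\le i\le d$, the vectors $e_1\pm e_i$ are then orthogonal and have sum $v$.

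\emph{Step 1: two observations.} Let $n_i^\pm$ be integers with $n_i^++n_i^-=n$ for $2\le i\le d$. Then:
\begin{itemize}
\item[$(*)$] In the space of $f$ with $\deg_{e_1\pm e_i}f\le n_i^\pm$ for all $i\ge2$, the condition $\deg_vf\le n-2$ has codimension at most $2$.
\end{itemize}
Indeed, on any plane parallel to $e_1$ and $e_i$, the polynomial $f$ has total degree at most $n$. In the coordinates given by $e_1\pm e_i$, only one monomial of degree $n$ can occur, and $\partial_v^n$ does not kill it. Hence $\partial_v^nf$ is constant on $\h$. If this constant is $0$, the total degree on each such plane is at most $n-1$, so $\partial_v^{n-1}f$ is constant (or $f=0$, if $n=0$). This proves $(*)$.

Next, if $\sigma$ is short and congruent to $v\in\Gamma$, put $\eta_\sigma=\frac12w_\sigma$. This function is nonnegative. It is integer-valued, since $\eta_\sigma\equiv\eta_v$ modulo $\Z$ and $\eta_v$ vanishes on the generators $e_1\pm e_i$ of $N$.

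\emph{Step 2: $\ga$ is congruent to some $v\in\Gamma$.} Then $w_\ga$ vanishes on the lattice vectors $\frac12\ga\pm e_i$, $1\le i\le d$, which span $\h$. So $D_\ga(q)=\C$, while $\eta_\ga\in S_\ga(q)$.

From now on the class of $\ga$ does not meet $\Gamma$. All its short vectors then have $|u|\le1$, and they are $q'$-short by Lemma \ref{test}(a). We may assume $u(\ga)\in\{0,1\}$. There is an injection
\[
\iota:S_\ga(q')\to S_\ga(q),\qquad \eta'\mapsto\eta'+\tfrac12u(u-1).
\]

\emph{Step 3: $u(\ga)=1$.} Let $\Gamma_\ga=\{v\in\Gamma:\ip\ga{\ga-v}=0\}$. For $v\in\Gamma_\ga$ the vector $2\ga-v$ is short, and $\eta_v,\eta_{2\ga-v}\in S_\ga(q)$. These $2|\Gamma_\ga|$ functions are distinct. They vanish at $v$ and $\ga-v$ respectively, where $\frac12u(u-1)=1$, so they are not in the image of $\iota$. Hence
\begin{equation}\label{count1}
|S_\ga(q)|\ge|S_\ga(q')|+2|\Gamma_\ga| .
\end{equation}

Let $f\in D_\ga(q)$. We claim that
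\begin{equation}\label{drop}
\deg_vf\le w_\ga(v)-2=w'_\ga(v)
\end{equation}
for $v\in\Gamma\setminus\Gamma_\ga$. The vector $y=\ga-e_1\in\Z^d$ has odd coordinate sum and $y_1=0$. As $d\le5$, it has one or three odd coordinates. Let $i$ be the position of one of them, and let $j,k$ be the positions of the other two; if there are no others, let $j=k=1$. The vectors $y\pm e_i$ are congruent, in some order, to $e_j\pm e_k$. If both were short, adding their norms would give $q(y)\le q(e_1)$. But $q(y)-q(e_1)=\ip\ga{\ga-v}$ is positive, since $v$ is short and $v\notin\Gamma_\ga$. So $\ga-\be$ is not short for one of $\be=e_1\pm e_i$. By \eqref{w} and subadditivity,
\[
\deg_\be f=\deg_{\ga-\be}f\le w_\ga(\be)-2 .
\]
Adding $\deg_{v-\be}f\le w_\ga(v-\be)$ gives \eqref{drop}.

By $(*)$, the $f\in D_\ga(q)$ which satisfy \eqref{drop} for all $v\in\Gamma$ form a subspace of codimension at most $2|\Gamma_\ga|$. This subspace lies in $D_\ga(q')$ by Lemma \ref{test}(b). Indeed, if $\al$ and $\ga-\al$ are short, then either $u(\al)\in\{0,1\}$ and $w'_\ga(\al)=w_\ga(\al)$, or one of $\al,\ga-\al$ lies in $\Gamma$. Comparison with \eqref{count1} finishes this case.

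\emph{Step 4: $u(\ga)=0$.} Put $\kappa=2|\Gamma|$ if $\ga=0$, and $\kappa=0$ otherwise. Restriction maps $D_\ga(q)$ to $D_\ga(\bar q)$. An element of the kernel is $uf$, where $\phi_f(\al)\le w'_\ga(\al)$ whenever $|u(\al)|\le1$. If $\al$ and $\ga-\al$ are short and $|u(\al)|\ge2$, then $\ga$ is a difference of elements of $\Gamma$. So $\ga=0$ and $\al=\pm v$ with $v\in\Gamma$. In that case $(*)$, with $n=q(v)-2$, shows that the condition $\deg_vf\le q'(v)$ has codimension at most $2$. By Lemma \ref{test}(b),
\begin{equation}\label{upper}
\dim D_\ga(q)\le\dim D_\ga(\bar q)+\dim D_\ga(q')+\kappa .
\end{equation}

We next show that restriction $S_\ga(q)\to S_\ga(\bar q)$ is onto. Every class contains a short vector with $|u|\le1$; for the class of $v\in\Gamma$ take $2e_2$. Extend a given element of $S_\ga(\bar q)$ to $\eta=\frac12q+\la$ with $\eta\equiv x$. Let $u(\al)=1$ and $u(\be)=-1$, and choose a short $\sigma\in\bar N$ congruent to $\al-\be$. Then
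\[
\eta(\al)+\eta(\be)=\eta\Bigl(\frac{\al+\be+\sigma}2\Bigr)+\eta\Bigl(\frac{\al+\be-\sigma}2\Bigr)+\frac{q(\al-\be)-q(\sigma)}4\ge0 .
\]
In case (a) the right side is at least $1$, since $\al-\be$ is not short. In case (b), $\eta$ is integer-valued. Add an integer multiple of $u$ to $\eta$ so that its infimum on $u^{-1}(1)$ lies in $[0,1)$. In both cases we get $\eta(\al)\ge0$ for $|u(\al)|\le1$. If $|u(\al)|\ge2$, write $\al=\frac12(\al+\sigma)+\frac12(\al-\sigma)$, where $\sigma$ is short and congruent to $\al$ and $|u(\sigma)|\le1$. Then \eqref{eta} and induction on $|u(\al)|$ give $\eta(\al)\ge0$. So $\eta\in S_\ga(q)$.

Each fibre of the restriction map contains an $\eta$ with $\eta+u\notin S_\ga(q)$. On the other hand, $\eta+u\in S_\ga(q)$ for every $\eta$ in the image of $\iota$. If $\ga=0$, there are further elements with this property, namely $\eta_v$ and $\eta_{-v}-u$ for $v\in\Gamma$. Indeed $v$ is $q'$-short by Lemma \ref{test}(a), so
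\[
\eta_{\pm v}\pm u=\tfrac12w'_{\pm v}+\tfrac12u^2\ge\tfrac12u^2 .
\]
This inequality and the values $\eta_v(v)=0$ and $(\eta_{-v}-u)(-v)=2$ show that these $\kappa$ functions are distinct and outside the image of $\iota$. Therefore
\[
|S_\ga(q)|\ge|S_\ga(\bar q)|+|S_\ga(q')|+\kappa ,
\]
and \eqref{upper} finishes the case. The last assertions of (a) follow because all our inequalities are now equalities.
\end{proof}

\section{Regular lattices}

We call $q$ \emph{regular} if $q=u_1^2+\cdots+u_n^2$, where in some basis of $N$ the $u_i$ are the rows of a totally unimodular matrix. Rows may be repeated. By Ghouila-Houri's theorem [Sc, Ch.~19], any set of columns of such a matrix has a signed sum with entries $0,\pm1$. In other words:
\begin{equation}\label{gh}
\text{every class contains a vector $\al$ with $|u_i(\al)|\le1$ for all $i$.}
\end{equation}
It follows that these vectors are exactly the short vectors.

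\begin{thm}\label{reg}
A regular form is flat at every $x$. For short $\ga$, the Hilbert series of $D_\ga(q)$ is
\[
H_\ga(z)=\sum_I z^{\,n-q(\ga)-|I|}(1-z)^{|I|-\rk I}.
\]
Here $I$ runs over the subsets of $\{i:u_i(\ga)=0\}$ with $x\in\Hom(N,\Z)+\sum_{i\in I}\R u_i$, and $\rk I$ is the rank of $(u_i)_{i\in I}$.
\end{thm}

\begin{proof}
We use induction on $n$, assuming only \eqref{gh}. If $n=0$, then $\dim D_\ga(q)$ and $|S_\ga(q)|$ are both $1$ when $x\in\Hom(N,\Z)$, and both $0$ otherwise. If $u_n=0$, omitting it changes neither $q$ nor the sum. Otherwise \eqref{gh} shows that $u=u_n$ is surjective and removable, and that $\Gamma$ is empty. Property \eqref{gh} holds for $u_1,\dots,u_{n-1}$ both on $N$ and on $\bar N$. So Proposition \ref{dc}(a) applies. It gives flatness, together with the recursion $H_\ga=H'_\ga$ if $u(\ga)=\pm1$ and $H_\ga=zH'_\ga+\bar H_\ga$ if $u(\ga)=0$. The displayed sum satisfies the same recursion.
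\end{proof}

For the rest of this section $L$ is positive-definite and even. Let $E=\R\otimes L$, and let
\[
P=\{\la\in E:\ip\la\al\le\tfrac12q(\al)\text{ for all }\al\in L\}
\]
be the Voronoi cell. By Voronoi's theorem, its facets $F_\al$ correspond to the \emph{relevant} vectors: those $\al\ne0$ which are not sums of nonzero $\be,\be'\in L$ with $\ip\be{\be'}\ge0$. They are primitive and finite in number. Call $x\in E$ \emph{generic} if $\ip x\al\notin\Z$ for all relevant $\al$. Let $J\subset Q$ be the ideal generated by the $\al^{q(\al)}$, $0\neq\al\in L$. By the binomial theorem and induction on $q(\al)$, the relevant $\al$ suffice to generate $J$.

We shall use three known results on polytopes.
\begin{itemize}
\item[(P1)] If the translates of a convex polytope by a lattice cover almost every point of space the same positive number of times, then the facets of the polytope are centrally symmetric [GRS].
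\item[(P2)] A polytope of dimension $d\ge4$ whose $(d-2)$-faces are all centrally symmetric is a zonotope [M1]. Lattice Voronoi cells of dimension at most $3$ are zonotopes.
\item[(P3)] If $P$ is a zonotope, then $q=\sum m_iu_i^2$ and $P=\sum m_i[-\frac12u_i,\frac12u_i]$. Here the $m_i$ are positive real numbers, and the $u_i\in L^\circ$ are pairwise non-proportional rows of a totally unimodular matrix in some basis of $L$ [M2], [Er].
\end{itemize}

\begin{thm}\label{zon}
The following are equivalent:

(a) $q$ is regular;

(b) $q$ is flat at every $x$;

(c) $q$ is flat at some generic $x$;

(d) $\dim Q/J=|L^\circ/L|$;

(e) $P$ is a zonotope.
\end{thm}

\begin{proof}
Theorem \ref{reg} gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is clear. For generic $x$ we have $I^0_0=J$. Also $S_0(q)$ is identified with $P\cap(x+L^\circ)$. This set misses the boundary of $P$, so it has $|L^\circ/L|$ elements. Thus (c)$\Rightarrow$(d).

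(d)$\Rightarrow$(e). Choose homogeneous $b_j\in Q$ giving a basis of $Q/J$. For $T>0$, $\mu\in L^\circ/L$ and $y\in\h$ put
\[
\theta_\mu(y)=\sum_{\la\in\mu}e^{-\pi Tq(\la)+2\pi i\ip\la y},\qquad
W(y)=\det\bigl(b_j(\partial)\theta_\mu(y)\bigr)_{j,\mu}.
\]
The matrix is square by (d). Let $\Lambda=\Z+iT\Z$.

\emph{The zeros of $W$ lie on the hyperplanes $\ip y\al=c$, with $\al$ relevant and $c\in\Lambda$.} Fix a relevant $\al$, put $n=q(\al)$, and write $y=z\al+y^\perp$ with $y^\perp$ orthogonal to $\al$. Each $\theta_\mu$ is a combination, with coefficients depending only on $y^\perp$, of the $n$ theta functions
\[
\vartheta_r(z)=\sum_{m\equiv r\ (\mathrm{mod}\ n)}e^{-\pi Tm^2/n+2\pi imz}.
\]
A nonzero combination of the $\vartheta_r$ has $n$ zeros in $\C/\Lambda$. Their sum is $n(1+iT)/2$, which is $0$ because $n$ is even. So the ordinary Wronskian of the $\vartheta_r$ can vanish only where $nz=\ip y\al\in\Lambda$. Away from there, all $\theta_\mu$ satisfy one equation
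\[
\partial_\al^n\theta+\sum_{k<n}a_k(z)\partial_\al^k\theta=0
\]
with holomorphic coefficients.

Now let $y$ lie on none of the hyperplanes. Let $\theta$ be a nonzero combination of the $\theta_\mu$, and let $f$ be the lowest homogeneous term of its Taylor series at $y$. The equations give $\partial_\al^{q(\al)}f=0$ for all relevant $\al$, so $f$ is killed by $J$. Hence some $b_j$ of the same degree as $f$ has $b_j(\partial)\theta(y)=b_j(\partial)f\ne0$. This shows that $W(y)\ne0$.

\emph{Asymptotics of $W$.} Let $x$ be generic. Each $\mu$ contains a unique $\la_\mu$ with $\la_\mu+x\in P$, and this is the unique minimizer of $q(\la+x)$ on $\mu$. Put $\sigma(x)=\sum_\mu\la_\mu$. A relevant $\al$ takes at most $q(\al)$ values on the set $\{\la_\mu\}$. So $J$ is generated by leading terms of polynomials vanishing on this set, and the $b_j$ span the functions on it. Hence $\Delta=\det(b_j(\la_\mu))\ne0$. As $T\to\infty$,
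\begin{equation}\label{asy}
W(s+iTx)=C_T\,e^{2\pi i\ip{\sigma(x)}s}\bigl(\Delta+o(1)\bigr)
\end{equation}
uniformly for $s\in E$, where $C_T\ne0$ does not depend on $s$.

\emph{Counting zeros.} Fix a relevant $\al$ again, with $n=q(\al)$. Translation by an element of $L^\circ$ multiplies $W$ by a nonzero constant, and $\ip{L^\circ}\al=\Z$. So $W$ vanishes to the same order $k_T$ along all the hyperplanes $\ip y\al=c$ with $c\in\Z$.

Take $x_0\in E$ orthogonal to $\al$, with $\ip{x_0}\be\notin\Z$ for all relevant $\be\ne\pm\al$. Choose $0<r<1/n$ so that the latter condition holds on the whole segment between $x_\pm=x_0\pm r\al$. The function $z\mapsto W(z\al+iTx_0)$ has period $1$. In the strip $|\mathrm{Im}\,z|\le rT$ the line $z\al+iTx_0$ meets our hyperplanes only at $z\in\frac1n\Z$, and meets just one at each such point. So the function has exactly $nk_T$ zeros per period in the strip. By \eqref{asy} and the argument principle, for all large $T$,
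\[
nk_T=\ip{\sigma(x_-)-\sigma(x_+)}\al .
\]
As $x$ moves from $x_-$ to $x_+$, the vector $\la_\mu$ changes exactly when $\la_\mu+x_0\in F_\al$, and it is then replaced by $\la_\mu-\al$. Consequently
\[
|F_\al\cap(x_0+L^\circ)|=k_T\quad\text{for all large }T .
\]

The right side does not involve $x_0$, so the left side is the same for almost all $x_0\in\al^\perp$. Thus the translates of $F_\al$ by $L^\circ\cap\al^\perp$ cover almost every point of its hyperplane equally often. By (P1), all $(d-2)$-faces of $P$ are centrally symmetric, and (e) follows from (P2).

(e)$\Rightarrow$(a). We must show that the $m_i$ in (P3) are integers. A vertex of $P$ is $\la=-\frac12\sum s_im_iu_i$, for signs $s_i$ such that the cone $\{s_iu_i\ge0\text{ for all }i\}$ has interior points. By total unimodularity [Sc, Ch.~19], each lattice vector in this cone is a sum of lattice vectors on which all $s_iu_i$ take values in $\{0,1\}$. Such vectors therefore generate $L$, and $\frac12q+\la$ vanishes on them. Hence $\la\in L^\circ$. Each $m_iu_i$ is an edge vector of $P$ and $u_i$ is primitive in $L^\circ$, so $m_i\in\Z$.
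\end{proof}

\section{Lattices of small rank}

In this section $x=0$, and ``flat'' means flat at $0$. Coordinates are denoted by $y_i$. Let $N_d=\Z^d\cup(\frac12+\Z)^d$ and $s=(\frac12,\dots,\frac12)$.

\begin{lem}\label{diag}
A positive-definite integral form on $N_d$ which is diagonal in the $y_i$ is flat.
\end{lem}

\begin{proof}
For integers $a_1,\dots,a_n\ge0$ and $b$, with $n\ge1$, define
\begin{align*}
X(a;b)&=\{f\in\C[y_1,\dots,y_n]:\deg_{e_i}f\le2a_i,\ \deg_{(\pm1,\dots,\pm1)}f\le b\},\\
Y(a;b)&=\{\la\in\Z^n:|\la_i|\le a_i,\ \textstyle\sum|\la_i|\le b,\ \sum\la_i\equiv b\ (\mathrm{mod}\ 2)\}.
\end{align*}
We first prove, by induction on $n+\sum a_i$, that
\begin{equation}\label{xy}
\dim X(a;b)\le|Y(a;b)|\quad\text{if }2b\le\textstyle\sum a_i .
\end{equation}
Both sides vanish if $b<0$, and both equal $b+1$ if $n=1$ and $b\ge0$. If $n\ge2$, a variable with $a_i=0$ can be omitted, so assume $a_1,a_2\ge1$. Restrict $f$ to $y_1+y_2=0$. On the kernel, divide by $y_1+y_2$ and restrict to $y_1-y_2=0$. On the new kernel, divide by $y_1-y_2$. This bounds $\dim X(a;b)$ by the sum of the dimensions of
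\[
X(a_1+a_2,a_3,\dots;b),\quad X(a_1+a_2-1,a_3,\dots;b-1),\quad X(a_1-1,a_2-1,a_3,\dots;b-1).
\]
All three satisfy the hypothesis of \eqref{xy}. On the other side, $|Y(a;b)|$ is the coefficient of $z^b$ in $(1-z^2)^{-1}\prod\tau_{a_i}$, where $\tau_a=(1+z-2z^{a+1})/(1-z)$. The identity
\[
\tau_a\tau_c=\tau_{a+c}+z\tau_{a+c-1}+z\tau_{a-1}\tau_{c-1}
\]
shows that $|Y|$ satisfies the same recursion with equality. This proves \eqref{xy}.

Now write $q=2\sum a_iy_i^2$. The numbers $a_i=\ip{e_i}s$ and $b=q(s)=\frac12\sum a_i$ are integers. Short vectors have all $|y_i|\le1$. For $\la\in Y(a;b)$, the function $\frac12q+\sum\la_iy_i$ is integer-valued and nonnegative on short vectors. By \eqref{eta} and induction on the norm, it lies in $S_0(q)$. Up to sign changes, a short $\ga$ is either $s$ or $\sum_{i\in I}e_i$ for a proper subset $I$.

In the second case put $a'=(a_j)_{j\notin I}$ and $b'=b-\sum_{i\in I}a_i$. Then $w_\ga(e_i)=0$ for $i\in I$, and $D_\ga(q)\subset X(a';b')$. Setting $\la_i=-a_i$ for $i\in I$ embeds $Y(a';b')$ in $S_\ga(q)$. So \eqref{xy} applies.

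If $\ga=s$, each $f\in D_\ga(q)$ satisfies $\deg_{e_i}f\le a_i$ and $\sum\partial_{e_i}f=0$. Such $f$ are the highest weight vectors in a tensor product of simple $sl_2$-modules of dimensions $a_i+1$. The dimension of their space is that of the zero weight space, which is the number of $k\in\Z^d$ with $0\le k_i\le a_i$ and $\sum k_i=b$. Each such $k$ gives an element $\frac12q-\sum k_iy_i$ of $S_\ga(q)$.
\end{proof}

We use Voronoi's reduction theorem [V] in the following form. For any positive-definite form $q$ on $N$, the group $\Hom(N,\Z)$ can be identified with a perfect lattice so that
\begin{equation}\label{vor}
q=\sum_{u\in U}m_uu^2,\qquad m_u\ge0,
\end{equation}
where $U$ is the set of minimal vectors of that lattice, up to sign. By Korkine and Zolotareff, the perfect lattices of rank $d\le5$ are, up to similarity, $A_d$, $D_4$, $D_5$ and $A_5^{+3}$; see [CS].

\begin{thm}\label{five}
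Every integral positive semidefinite form on a group of rank $d\le5$ is flat.
\end{thm}

\begin{proof}
Use induction on $d$, and then on the determinant. Dividing by the radical changes neither $D_\ga(q)$ nor $S_\ga(q)$, so let $q$ be definite. For any removable $u$, the forms $q'$ and $\bar q$ are flat by induction. By Proposition \ref{dc}, it suffices to find a removable $u$ for which $\Gamma$ is empty or consists of one vector of type $D$.

Write $q$ as in \eqref{vor}. In Cases 2 and 3 we give a set of \emph{candidates} $\sigma\in N$ with two properties. First, $|u(\sigma)|\le2$ for all $u\in U$. Second, each $\al\in N$ is congruent to a candidate $\sigma$ with $|u(\sigma)|\le|u(\al)|$ for all $u\in U$. (By parity, these inequalities are automatic when all $|u(\sigma)|\le1$.) It follows that every $u$ with $m_u\ge1$ is removable. Moreover, if $\al$ is short then so is $\sigma$, and $|u(\al)|=|u(\sigma)|$ whenever $m_u>0$. We use this to determine $\Gamma$.

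\emph{Case 1: $A_d$.} Here $N=\Z^{d+1}/\Z(1,\dots,1)$ and $q=\sum m_{ij}(y_i-y_j)^2$. Since $m_{ij}=-\ip{e_i}{e_j}$ is an integer, $q$ is regular, and Theorem \ref{reg} applies.

\emph{Case 2: $D_4$ or $D_5$.} Here $N=N_d$ and $q=\sum_{i<j,\pm} m^\pm_{ij}(y_i\pm y_j)^2$. The candidates are the vectors $(\pm\frac12,\dots,\pm\frac12)$ and the vectors with entries $0,\pm1$ having at most $d-2$ nonzero entries. If $\al\in\Z^d$ has at most $d-2$ odd entries, we obtain $\sigma$ by replacing the odd entries by their signs and the even entries by $0$. Every other $\al$ is congruent to $0$, to some $e_i$, or to some $(\pm\frac12,\dots,\pm\frac12)$.

Put $g_{ij}=\ip{e_i}{e_j}=m^+_{ij}-m^-_{ij}\in\Z$ for $i\ne j$. If all $g_{ij}$ vanish, use Lemma \ref{diag}. Otherwise, after a signed permutation, $g_{34}=\max|g_{ij}|\ge1$. Then $y_3+y_4$ is removable, and $e_3+e_4$ is not short, being longer than $e_3-e_4$. So $\Gamma$ is empty for $y_3+y_4$ unless $d=5$ and, after a further signed permutation, $e_3+e_4-e_5$ is short. Assume this.

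Changing the sign of $e_3$ or of $e_4$ does not shorten this vector, so $g_{34}\le g_{35}$ and $g_{34}\le g_{45}$. By maximality $g_{34}=g_{35}=g_{45}$. Hence the three vectors
\begin{equation}\label{triples}
e_3+e_4-e_5,\qquad e_3-e_4+e_5,\qquad -e_3+e_4+e_5
\end{equation}
are all short. Comparing the first with the congruent vectors $e_1\pm e_2$ gives
\[
m^+_{34}+m^-_{35}+m^-_{45}\le m^\pm_{12}.
\]
Thus $m^\pm_{12}\ge1$, and $m^\pm_{12}>m^-_{kl}$ for distinct $k,l\in\{3,4,5\}$. Consequently, if $\{j,k,l\}=\{3,4,5\}$, a candidate with support $\{1,2,j\}$ is longer than the congruent vector $e_k-e_l$, and is not short.

If one of $e_1\pm e_2$ is not short, it follows that the corresponding removable form $y_1\pm y_2$ has $\Gamma$ empty. Suppose both are short, and consider
\[
y_1+y_2,\quad y_1-y_2,\quad y_3+y_4,\quad y_3+y_5,\quad y_4+y_5 .
\]
These forms have positive coefficients in \eqref{vor}. Their sum is even on $N_5$ and their determinant is $\pm4$, so they identify $N_5$ with the vectors of even sum in $\Z^5$. They send $e_1\pm e_2$ and the vectors \eqref{triples} to twice the standard basis vectors. Hence for $u=y_1+y_2$ we have $\Gamma=\{e_1+e_2\}$, and this vector has type $D$.

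\emph{Case 3: $A_5^{+3}$.} Here $N=\{y\in N_6:\sum y_i=0\}$ and $q=\sum_{i<j}m_{ij}u_{ij}^2$, where $u_{ij}=y_i+y_j$. For $i\ne j$, let $v_{ij}$ have entry $\frac32$ in place $i$, entry $\frac12$ in place $j$, and $-\frac12$ elsewhere. On $v_{ij}$ we have $u_{ij}=2$ and $u_{kj}=0$ for $k\ne i,j$, and the other ten forms are $\pm1$.

The parities of the $u_{ij}$ distinguish the following classes: that of $0$, fifteen containing some $e_i-e_j$, ten containing a vector with entries $\pm\frac12$, and six classes $C_j$, where $C_j$ contains all $v_{ij}$. These are all $32$ classes. We take the listed vectors as candidates. If $\al\in C_j$, the five independent forms $u_{ij}$ are even on $\al$, so one has absolute value at least $2$, and we take $\sigma=v_{ij}$. These five forms identify $N$ with the vectors of even sum in $\Z^5$, and send the $v_{ij}$ to twice the standard basis vectors. Since $q(v_{ij})-q(v_{kj})=4(m_{ij}-m_{kj})$, the $m_{ij}$ all differ by integers.

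If the $m_{ij}$ are not all equal, renumber so that $m_{12}$ is maximal and $m_{13}<m_{12}$. Then $m_{12}\ge1$, so $u=u_{12}$ is removable, and $v_{21}$ is not short. If $v_{12}$ is not short, then $\Gamma$ is empty. Otherwise all $m_{i2}$ equal $m_{12}$, and $\Gamma=\{v_{12}\}$ has type $D$.

Finally let all $m_{ij}=m$. The minima of $q$ on the nonzero classes are $6m$, $8m$ and $14m$, so $2m\in\Z$. The form $u=u_{12}$ is removable if $m\ge1$. It is also removable if $m=\frac12$. Indeed, then $q=2\sum y_i^2\ge\frac32u^2$, so $q'(\al)>4$ whenever $|u(\al)|\ge3$. A candidate $\sigma$ congruent to such an $\al$ has $q'(\sigma)\le7$, and so $q'(\sigma)\le q'(\al)$ by congruence modulo $4$. Now $\Gamma=\{v_{12},v_{21}\}$, and both vectors have type $D$. Proposition \ref{dc}(b) covers every $\ga\ne\pm(e_1-e_2)$. The remaining two follow because $q$ is invariant under permutations of the coordinates.
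\end{proof}

\begin{prop}\label{six}
Let $L\subset\R^6$ be generated by $s=(\frac12,\dots,\frac12)$ and the integer vectors of even sum. For $a=5,9,13,\dots$, the form
\[
q=a(y_1^2+\cdots+y_5^2)+(a+2)y_6^2
\]
is even on $L$ and is not flat.
\end{prop}

\begin{proof}
The vectors $e_i\pm e_j$ have even norms and integral products with each other and with $s$, and $q(s)=(3a+1)/2$ is even. So $L$ is even.

Take $\ga=2e_1$, so that $w_\ga(\al)=q(\al-e_1)-a$. This equals $0$ for $\al=e_1\pm e_j$ with $j\le5$, equals $2$ for $\al=e_1\pm e_6$, and is at least $(a+1)/2\ge3$ otherwise. Hence $1,y_6,y_6^2\in D_\ga(q)$.

If $\eta\in S_\ga(q)$, then $0\le\eta\le w_\ga$, so $\eta=\frac12w_\ga+cy_6$ with $|c|\le1$. Since $w_\ga(s)=(a+1)/2$ is odd and $\eta(s)\in\Z$, we get $c=\pm1$. Thus $|S_\ga(q)|\le2$.
\end{proof}

\section{Zhu's algebra $A_g(V_L)$}

Let $L$ be positive-definite and even. Recall from [FLM] that $V_L=\bigoplus_{\ga\in L}V^\ga$, where $V^\ga$ is the free module on a vector $e^\ga$ of weight $\frac12q(\ga)$ over the polynomial algebra in the operators $h(-n)$, $h\in\h$, $n\ge1$. We have $[h(m),Y(e^\al,z)]=\ip h\al z^mY(e^\al,z)$ and
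\[
Y(e^\al,z)e^\be=\varepsilon(\al,\be)z^{\ip\al\be}\exp\Bigl(\sum_{n\ge1}\frac{\al(-n)}nz^n\Bigr)e^{\al+\be}.
\]

Let $x\in\Q\otimes L$ and $g=e^{2\pi ix(0)}$, and let $\rho(\al)\in[0,1)$ be the fractional part of $\ip x\al$. For homogeneous $a\in V^\al$ and any $b\in V_L$ put
\[
K(a,b)=\frac{(1+tz)^{\wt a-\rho(\al)}}{z^{1+\delta(\al)}}\,Y(a,z)b .
\]
Let $O^t$ be the span of the residues $\Res_zK(a,b)$. Put $a*b=\Res_z zK(a,b)$ if $\delta(\al)=1$, and $a*b=0$ otherwise. Then
\[
V_L/O^1=A_g(V_L),\qquad V_L/O^0=R_g(V_L)
\]
as algebras. The first equality is the definition in [DLM2]; with the opposite convention for the eigenspaces of $g$, replace $x$ by $-x$. The space $O^t$ contains $\Res_zz^{-j}K(a,b)$ for all $j\ge0$. This is in [DLM2, \S2] for $t=1$, and follows from the $L(-1)$-derivative property for $t=0$.

Filter $A_g(V_L)$ by the images of the spaces of vectors of weight at most $k$. The formulas at $t=0$ are the top weight components of those at $t=1$. So there is a surjection of graded algebras
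\begin{equation}\label{surj}
R_g(V_L)\longrightarrow\gr A_g(V_L).
\end{equation}

\begin{thm}\label{pres}
For $t=0,1$, the assignment $h\mapsto h(-1)\mathbf 1$, $E_\al\mapsto e^\al$ defines an isomorphism $\bar A^t_x(L)\cong V_L/O^t$. Moreover $\bar A^t_x(L)=\bigoplus_\ga E_\ga\otimes Q/I^t_\ga$.
\end{thm}

\begin{proof}
Define $\pi:V^\ga\to Q$ by $\pi(e^\ga)=1$ and $\pi(h(-n)b)=(-t)^{n-1}h\,\pi(b)$. Its kernel is spanned by the vectors $(h(-n-1)+th(-n))b$ with $n\ge1$, and these lie in $O^t$. Since $O^t$ is graded by $L$, we need to compute $\pi(O^t\cap V^\ga)$.

Put $\Phi(a,b)=\pi K(a,b)$. The commutation relation above, and the normally ordered product formula for $Y(h(-k)a,z)$, give
\begin{align}
\Phi(e^\al,h(-k)b)&=\bigl((-t)^{k-1}h-\ip h\al z^{-k}\bigr)\Phi(e^\al,b),\label{ward}\\
\Phi(h(-k)a,b)&=(-t)^{k-1}h\,\Phi(a,b)+(z^{-1}+t)^k\sum_{j\ge0}\binom{-j-1}{k-1}z^{-j}\Phi(a,h(j)b).\notag
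\end{align}
So the $\C[z^{-1}]$-span of the $\Phi(a,b)$ with $a\in V^\al$, $b\in V^\be$ lies in $Q[z^{-1}]\,\Phi(e^\al,e^\be)$. It is the whole of this space, by \eqref{ward} with $k=1$. Next,
\begin{equation}\label{phi}
\Phi(e^\al,e^\be)=\varepsilon(\al,\be)\sum_{m\ge0}\binom{\al+t(\frac12q(\al)-\rho(\al))}m_t\,z^{m+\ip\al\be-1-\delta(\al)} .
\end{equation}
Let $\ga=\al+\be$. The residue of $z^{-j}\Phi(e^\al,e^\be)$ is the coefficient with $m=w_\ga(\al)+\delta(\al)+j$. For $j\ge0$ these coefficients are multiples of $p^t_{\al,\ga}$, and one of them is a nonzero scalar multiple. Hence $\pi(O^t\cap V^\ga)=I^t_\ga$, and $\pi$ identifies $V_L/O^t$ with $\bigoplus_\ga Q/I^t_\ga$.

If $b\in V^0$, then \eqref{ward} shows that $e^\ga*b$ corresponds to the class of $\pi(b)$ in $Q/I^t_\ga$. Also $h(-1)\mathbf 1*b=(h(-1)+th(0))b$ for every $b$. These two facts give \eqref{r1} and \eqref{r3}, and \eqref{phi} gives \eqref{r2}. So the homomorphism exists. The composite
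\[
\bigoplus_\ga E_\ga\otimes Q/I^t_\ga\longrightarrow\bar A^t_x(L)\longrightarrow V_L/O^t
\]
is bijective and its first map is onto. Thus both maps are bijective.
\end{proof}

\begin{thm}\label{main}
Let $L$ be a positive-definite even lattice.

(a) If $L$ has rank at most $5$, then $R(V_L)\to\gr A(V_L)$ is an isomorphism. Thus $\gr A(V_L)$ is presented by \eqref{r1}--\eqref{r3} with $t=0$ and $x=0$. In every rank at least $6$ there are infinitely many $L$ for which the map is not injective.

(b) The map \eqref{surj} is an isomorphism for all $x\in\Q\otimes L$ if and only if it is one for some generic $x\in\Q\otimes L$, and this holds if and only if the Voronoi cell of $L$ is a zonotope. In that case, in the notation of Theorem \ref{reg},
\[
\sum_{k\ge0}\dim\gr_kA_g(V_L)\,z^k=\sum_{\ga\ \mathrm{short}}z^{q(\ga)/2}H_\ga(z).
\]
\end{thm}

\begin{proof}
By Theorem \ref{pres} and Lemma \ref{basic}, the two sides of \eqref{surj} have finite dimensions $\sum_\ga\dim D_\ga(q)$ and $\sum_\ga|S_\ga(q)|$. So \eqref{surj} is bijective exactly when $q$ is flat at $x$.

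Theorem \ref{five} and Proposition \ref{six} give (a) in ranks up to $6$. For higher rank, take the orthogonal sum of a lattice from Proposition \ref{six} with any positive-definite even lattice. The sum is anomalous, because both $A$ and $R$ are multiplicative under tensor products [GG, III.1].

Generic rational $x$ exist, so (b) follows from Theorems \ref{reg} and \ref{zon}. For the series, note that $E_\ga$ has weight $\frac12q(\ga)$ and $\h$ has weight $1$.
\end{proof}

\begin{rem}
The twisted statement holds for all lattices of rank at most $3$. It fails for the root lattice $D_4$, whose Voronoi cell is the $24$-cell. So the optimal bound on the rank is $3$ with inner twists and $5$ without them.
\end{rem}

\begin{rem}
By the theorem of Song and Zeng [SZ], the vertex operator algebras of the rank six lattices in Proposition \ref{six} are not classically free.
\end{rem}

\end{document}
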